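\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Finite abelian groups are Schur multipliers of\\ small nilpotent groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite abelian group with invariant factors
$a_1\ge a_2\ge\cdots$, and let $\lambda=a_1a_2a_4a_7a_{11}\cdots$.
We construct a nilpotent group of class at most $2$ and order at most
$\lambda^2$ with Schur multiplier $A$, and we show that every finite group with
multiplier $A$ has order at least $\lambda^{1/3}$. We also realize $A$ as the
integral homology of a finite solvable group in any given positive even degree.
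\end{abstract}

\section{Introduction}\label{sec:intro}

Write a finite abelian group as $A=C_{a_1}\times C_{a_2}\times\cdots$, where
$a_{i+1}$ divides $a_i$ and $a_i=1$ for large $i$, and put
\[
\lambda(A)=\prod_{j\ge1}a_{1+j(j-1)/2}=a_1a_2a_4a_7a_{11}\cdots .
\]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Each finite abelian group $A$ is the Schur multiplier of a finite nilpotent
group of class at most $2$ whose order is, up to a bounded power, the least
possible for any finite group with that multiplier. In detail:
\begin{enumerate}
\item[(i)] There is a nilpotent group $G$ of class at most $2$ such that
$M(G)\cong A$ and $|G|$ divides $\lambda(A)^2$.
\item[(ii)] If $G$ is any finite group for which $A$ is a section of $M(G)$,
then $\lambda(A)$ divides $|G|^3$. If $|A|$ is coprime to $6$, then
$\lambda(A)^2$ divides $|G|^3$.
\end{enumerate}
\end{theorem}

Holt~\cite{Holt} recently showed that $A\cong M(G)$ for a finite solvable
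group $G$, which is an extension of a group of class at most $2$ by a cyclic
group. Part (i) dispenses with the cyclic group, and gives much smaller
examples. For instance, if $A=(C_{p^s})^k$, then Holt's group has order at
least $p^{2sk}$, while Theorem~\ref{thm:main} shows that the least value of
$\log_p|G|$ lies between two absolute positive multiples of $s\sqrt k$.

The realization of abelian $p$-groups as multipliers of non-abelian $p$-groups
is the subject of \cite[Problem 15.30]{Kourovka}. For odd $p$,
Rai~\cite{Rai} dealt with elementary abelian groups. Hatui, Mavely and
Sabnam~\cite{HMS} then treated, again for odd $p$, groups of rank at most $3$
and groups in which sufficiently many of the invariant factors are equal to the
exponent.

Neither the class nor the exponent $2$ in (i) can be reduced. The multiplier of
an abelian $p$-group of rank $d$ has rank $\binom d2$, so $C_p\times C_p$ is
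not the multiplier of a finite abelian group. Also, Schur~\cite{Schur} proved
that the square of the exponent of $M(G)$ divides $|G|$, so the order
$\lambda(A)^2$ is needed when $A$ is cyclic. Part (ii) may be compared with
Schur's bound, and with Green's bound $|M(G)|\le p^{n(n-1)/2}$ for groups of
order $p^n$~\cite{Green}. For $A=(C_{p^s})^k$ these give only $n\ge2s$ and
$n(n-1)\ge2sk$. We do not know the best exponent in (ii). The abelian groups
$G=(C_a)^d$, for which $\lambda(M(G))=a^{d-1}$, show that one cannot hope for
more than that $\lambda(M(G))$ divides $|G|$, and we have not been able to
decide whether this always holds.

Holt's theorem was motivated by the \emph{knot group} of an extension $L/L_0$
of number fields, which is the group of elements of $L_0^\times$ that are
everywhere local norms, modulo the global norms. By a theorem of
Tate~\cite[\S11.4]{Tate}, if $L/L_0$ is Galois with group $G$, then this is the
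quotient of $M(G)$ by the images of the multipliers of the decomposition
groups. For solvable $G$, Shafarevich's theorem supplies an extension whose
knot group is $M(G)$ itself; see \cite[Proposition 5.5]{FLN} and \cite{Holt}.
Hence $A$ is the knot group of a Galois extension with group of class at most
$2$, and the least degree of a Galois extension with knot group $A$ lies
between $\lambda(A)^{1/3}$ and $\lambda(A)^2$.

Since $M(G)=H_2(G,\Z)$, our second result extends Holt's theorem in another
direction.

\begin{theorem}\label{thm:even}
For each even $n\ge2$ and each finite abelian group $A$, there is a finite
solvable group $G$ of derived length at most $3$ with $H_n(G,\Z)\cong A$.
\end{theorem}

For odd $n\ge3$ the proof realizes only the direct product of $A$ with a
cyclic group of coprime order.

We write $[x,y]=x^{-1}y^{-1}xy$, $[x,y,z]=[[x,y],z]$ and $G'=[G,G]$, and $G^s$
is the subgroup generated by the $s$th powers in $G$. The $p$-primary part of
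an abelian group $A$ is written $A_p$. The next proposition collects the
standard facts that we use; see \cite[V:\S\S23, 25]{Huppert} for (i)--(iv) and
\cite[III:\S\S1, 9]{Huppert} for (v).

\begin{proposition}\label{prop:std}
\begin{enumerate}
\item[(i)] If $G=F/R$ with $F$ free, then $M(G)\cong(R\cap F')/[R,F]$.
\item[(ii)] Let $F$ be free on $x_1,\ldots,x_d$ and let
$S=F'\langle x_1^{n_1},\ldots,x_d^{n_d}\rangle$, where the $n_j$ are positive
and $n_{j+1}$ divides $n_j$. Then $M(F/S)\cong F'/[S,F]$ is the direct product
of cyclic groups of orders $n_j$ generated by the images of the $[x_i,x_j]$ for
$i<j$.
\item[(iii)] If $Z$ is a central subgroup of a finite group $E$, then
$Z\cap E'$ is isomorphic to a quotient of $M(E/Z)$. Each finite group $G$ has a
\emph{Schur cover}: a group $E$ with a central subgroup $Z\le E'$ such that
$E/Z\cong G$ and $Z\cong M(G)$.
\item[(iv)] If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $M(P)$
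is a finite $p$-group and $M(G)_p$ is isomorphic to a quotient of it.
\item[(v)] If $[x,y,y]$ is central in $\langle x,y\rangle$, then
$[x,y^s]=[x,y]^s[x,y,y]^{\binom s2}$. In a group $H$ of class at most $3$, we
have $x^sy^s=(xy)^su^{\binom s2}v^{\binom s3}$ for some $u,v\in H'$.
\end{enumerate}
\end{proposition}

The two parts of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:constr} and~\ref{sec:lower}, and Theorem~\ref{thm:even} in
Section~\ref{sec:even}. These sections are independent of one another.

\section{The construction in class two}\label{sec:constr}

We shall factor out a copy of $A$ from a Schur cover of an abelian group, and
show that the multiplier of the quotient is no larger than $A$. The idea of
passing to a quotient of a Schur cover is taken from \cite[\S3]{Holt}, where
it is made to work by a coprime action. Here we use instead relations that make
commutators into powers of generators. Relations of a similar kind appear in
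\cite[\S4]{HMS}.

Choose $d\ge2$ such that $\binom d2$ is at least the rank of $A$. We divide the
invariant factors into consecutive blocks of lengths $1,2,\ldots,d-1$ by
setting
\[
a_{ij}=a_{i+(j-1)(j-2)/2}\quad(1\le i<j\le d).
\]
Let $n_j=a_{1j}$ for $2\le j\le d$, and let $n_1=n_2$ and $n_{d+1}=1$. Then
\[
A\cong\prod_{i<j}C_{a_{ij}},\qquad n_{j+1}\mid a_{ij}\mid n_j,\qquad
\lambda(A)=n_2n_3\cdots n_d .
\]

Let $F$ and $S$ be as in Proposition~\ref{prop:std}\,(ii). Put
$x_{d+1}=x_{d+2}=1$, $c_{ij}=[x_i,x_j]$ and $w_i=c_{i,i+1}$, and define
elements of $S$ by
\[
y_{ij}=c_{ij}^{\,n_j/a_{ij}}\,c_{i,j+1}^{-1}\quad(1\le i<j\le d),\qquad
r_i=x_i^{n_i}w_{i+1}^{-1}\quad(1\le i\le d).
\]
Let $R$ be generated by these elements and $[S,F]$. As $S/[S,F]$ is central in
$F/[S,F]$, the subgroup $R$ is normal in $F$. Our group is $G=F/R$. It has
class at most $2$, because $[F',F]\le[S,F]\le R$. Note also that $S=RF'$.

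Let $W=F'/[S,F]$, and let $K$ be the subgroup of $W$ generated by the images of
the $y_{ij}$. In $W$ we have
$y_{ij}^{a_{ij}}=c_{ij}^{n_j}c_{i,j+1}^{-a_{ij}}=1$, so $K$ is a quotient of
$A$. In $W/K$ we have $c_{ij}^{n_j/a_{ij}}=c_{i,j+1}$ and $c_{i,d+1}=1$, so
\[
|W:K|\le\prod_{i<j}\frac{n_j}{a_{ij}}=\frac{|W|}{|A|}.
\]
It follows that $K\cong A$ and that equality holds. The $r_i$ map to a basis of
the free abelian group $S/F'$, and hence
\begin{equation}\label{eq:K}
(R\cap F')/[S,F]=K\cong A .
\end{equation}
In particular $|S:R|=|F':R\cap F'|=|W:K|$. Since $a_{1j}=n_j$, this index
divides
\[
\prod_{j=3}^d(n_j/n_{j+1})^{j-2}=n_3\cdots n_d .
\]
So $|G|=n_1\cdots n_d\,|S:R|$ divides $\lambda(A)^2$.

By \eqref{eq:K} and Proposition~\ref{prop:std}\,(i), it remains to show that
$[S,F]=[R,F]$. As $S=RF'$, this amounts to showing that $\Gamma=F/[R,F]$ has
class at most $2$. From now on we work in $\Gamma$, keeping the same names for
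elements. The image of $R$ is central, so the following statements hold modulo
$Z(\Gamma)$:
\begin{equation}\label{eq:rel}
c_{ij}\in\langle w_i\rangle\ \ (i<j),\qquad x_i^{n_i}=w_{i+1},\qquad w_1=1 .
\end{equation}
For the last of these, $a_{1j}=n_j$ gives
$w_1=c_{12}=c_{13}=\cdots=c_{1,d+1}=1$ modulo $Z(\Gamma)$.

Let $\Gamma_i=\langle x_i,\ldots,x_d\rangle$. We prove by induction that, for
$1\le i\le d$,
\[
(\alpha_i)\quad w_i\text{ centralizes }\Gamma_i,\qquad\qquad
(\beta_i)\quad x_i\text{ centralizes }\Gamma_i' .
\]
The statement $(\alpha_1)$ follows from \eqref{eq:rel}. Assume $(\alpha_i)$.
By \eqref{eq:rel}, we have $c_{ij}\in Z(\Gamma_i)$ for all $j>i$. So $x_i$ lies
in the second centre of $\Gamma_i$, and the three subgroups lemma gives
$(\beta_i)$. Now let $i<j\le d$. Since $c_{ij}$ commutes with $x_i$ and $x_j$,
and $n_j$ divides $n_i$, we get
\[
[w_{i+1},x_j]=[x_i^{n_i},x_j]=c_{ij}^{n_i}=[x_i,x_j^{n_i}]
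=[x_i,w_{j+1}^{\,n_i/n_j}]=1,
\]
where the last step uses $(\beta_i)$ and $w_{j+1}\in\Gamma_i'$. This is
$(\alpha_{i+1})$, and the induction is complete.

Thus $w_i$ commutes with $x_j$ for $j\ge i$ by $(\alpha_i)$, and for $j<i$ by
$(\beta_j)$. So every $w_i$, and therefore every $c_{ij}$, is central in
$\Gamma$. Hence $\Gamma$ has class at most $2$ and $M(G)\cong A$, which
establishes Theorem~\ref{thm:main}\,(i).

\section{The lower bound}\label{sec:lower}

We have $\lambda(A)=\prod_p\lambda(A_p)$, and $\lambda(B)$ divides $\lambda(A)$
whenever $B$ is a section of $A$. So, by Proposition~\ref{prop:std}\,(iv),
Theorem~\ref{thm:main}\,(ii) will follow if we prove for finite $p$-groups $G$
that
\begin{equation}\label{eq:goal}
\log_p\lambda(M(G))\le\kappa\log_p|G|,
\end{equation}
where $\kappa=3/2$ for $p\ge5$ and $\kappa=3$ for $p\le3$. We shall do this by
repeatedly factoring out a large normal subgroup of small exponent, and
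measuring what is lost from the multiplier with a subadditive function.

The normal subgroup is provided by the next result. It is a version of results
of Thompson~\cite{Thompson} and Laffey~\cite{Laffey} on subgroups of class $2$,
and we include a proof that covers $p=2$. Let $(q,r)=(p,p)$ if $p$ is odd, and
$(q,r)=(4,8)$ if $p=2$. Observe that $p$ divides $\binom q2$ and $q$ divides
$\binom r2$.

\begin{proposition}\label{prop:normal}
Let $G$ be a finite $p$-group whose minimal number of generators is $d$. Then
$G$ has a normal subgroup $N$ of class at most $2$ with $|N|\ge p^d$, $N^r=1$
and $(N')^q=1$.
\end{proposition}

\noindent\emph{Proof.}
Write $\Psi(H)=H'H^q$ for $H\le G$. Choose $H\unlhd G$ of least order such that
$|H:\Psi(H)|\ge p^d$; this inequality holds for $G$ itself. Put $\Psi=\Psi(H)$.

Suppose that $[\Psi,H]\ne1$, and choose $Y\unlhd G$ of index $p$ in $[\Psi,H]$.
Then $[\Psi,H]/Y$ is central in $G/Y$, so commutation defines a bimultiplicative
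map $\Psi\times H\to[\Psi,H]/Y\cong C_p$. Its left and right kernels
$U\le\Psi$ and $C\le H$ are normal in $G$, and they satisfy $U\le C$ and
$|\Psi:U|=|H:C|>1$. As $[C,H,C]\le[\Psi,C]\le Y$, the three subgroups lemma
gives $[C',H]\le Y$, so $C'\le U$. If $c\in C$ and $h\in H$, then $c$ commutes
modulo $Y$ with the elements $[c,h]$ and $h^q$ of $\Psi$. So, modulo $Y$,
\[
[c^q,h]=[c,h]^q=[c,h]^q[c,h,h]^{\binom q2}=[c,h^q]=1,
\]
and $c^q\in U$. Therefore $\Psi(C)\le U$ and
$|C:\Psi(C)|\ge|C:U|=|H:\Psi|$, contrary to the choice of $H$.

Hence $\Psi\le Z(H)$, and so $H$ has class at most $2$ and $(H')^q=1$. Let
$J=(H')^p$, which is trivial for odd $p$ and has exponent at most $2$ for
$p=2$. Since $(xy)^q=x^qy^q[y,x]^{\binom q2}$ in $H$, the map $x\mapsto x^qJ$
is a homomorphism $H\to\Psi/J$. Its kernel $N$ is characteristic in $H$ and has
order at least $|H|/|\Psi|\ge p^d$, and it has all of the required properties.
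\hfill$\square$

\begin{proposition}\label{prop:loss}
Let $G$ and $N$ be as in Proposition~\ref{prop:normal}, with $|N|=p^m$. Then
$M(G)$ has a subgroup $B$ of order at most $p^{m^2}$ such that $M(G)/B$ is
isomorphic to a section of $M(G/N)$. The exponent of $B$ divides $p$ if
$p\ge5$, divides $9$ if $p=3$, and divides $16$ if $p=2$.
\end{proposition}

\noindent\emph{Proof.}
Let $E$ be a Schur cover of $G$, with $E/Z=G$ and $Z\cong M(G)$. Let $L$ be the
inverse image of $N$ in $E$, and put $B=Z\cap[L,E]$. Applying
Proposition~\ref{prop:std}\,(iii) to the central subgroup $L/[L,E]$ of
$E/[L,E]$ shows that $Z/B$ is isomorphic to a section of $M(G/N)$.

Choose normal subgroups $Z=L_0<L_1<\cdots<L_m=L$ of $E$ with factors of order
$p$, and let $z_i\in L_i\setminus L_{i-1}$. Modulo $[L_{i-1},E]$, the subgroup
$L_{i-1}$ is central, and it contains $z_i^p$ and $[z_i,E]$. So
$g\mapsto[z_i,g]$ induces a homomorphism from $G$ onto
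$[L_i,E]/[L_{i-1},E]$, and this group is elementary abelian. Its order is
therefore at most $p^d$, and we get $|B|\le|[L,E]|\le p^{md}\le p^{m^2}$.

The group $L$ has class at most $3$, so $L'$ is abelian. For $u\in L'$ and
$x\in L$ we have $[u,x]^q=[u^q,x]=1$, because $u^q\in Z$. Hence, for
$x,y\in L$,
\[
[x,y]^r=[x,y]^r[x,y,y]^{\binom r2}=[x,y^r]=1,
\]
and so $(L')^r=1$. Let $s$ be $p$, $9$ or $16$ according as $p\ge5$, $p=3$ or
$p=2$. In each case $r$ divides $s$, $\binom s2$ and $\binom s3$, so
Proposition~\ref{prop:std}\,(v) shows that $x\mapsto x^s$ is a homomorphism
$L\to Z$. It takes the same value on $x$ and $x^g$ for all $g\in E$, so its
kernel contains $[L,E]$. Thus $B^s=1$.
\hfill$\square$

\medskip
We now introduce the subadditive function. For $k\ge0$, let
\[
\phi(k)=\min_{j=1,2,\ldots}\Bigl(\frac{k-1}{j}+\frac{j+1}{2}\Bigr).
\]
This function is increasing and concave, and $\phi(0)=0$. For a finite abelian
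$p$-group $A$ and $t\ge1$, let $k_t(A)$ be the number of invariant factors of
$A$ that are divisible by $p^t$, and define
\[
f(A)=\sum_{t\ge1}\phi(k_t(A)).
\]
The numbers $k_t(A)$, and hence also $f(A)$, do not increase on passing to a
section of $A$.

\begin{proposition}\label{prop:f}
For finite abelian $p$-groups $B\le A$, we have $\log_p\lambda(A)\le f(A)$ and
$f(A)\le f(B)+f(A/B)$.
\end{proposition}

\noindent\emph{Proof.}
If $k\ge1+\binom i2$ then, for every integer $j\ge1$,
\[
\frac{k-1}{j}+\frac{j+1}{2}-i\ge\frac{(i-j)(i-j-1)}{2j}\ge0,
\]
so $\phi(k)\ge i$. The first inequality follows, since $\log_p\lambda(A)$ is
the number of pairs of positive integers $(t,i)$ with
$k_t(A)\ge1+\binom i2$.

On any finite set of non-negative integers, an increasing concave function that
vanishes at $0$ is a non-negative linear combination of the functions
$k\mapsto\min(k,i)$ for $i=1,2,\ldots$. So it suffices to prove the second
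inequality with $\phi(k)$ replaced by $\min(k,i)$. In that case
$p^{f(A)}=a_1\cdots a_i$ is the largest order of an $i$-generator subgroup $X$
of $A$. The inequality holds because $X\cap B$ and $XB/B$ are $i$-generator
subgroups of $B$ and $A/B$.
\hfill$\square$

\medskip
To obtain \eqref{eq:goal}, we prove that $f(M(G))\le\kappa\log_p|G|$ by
induction on $|G|$. Let $G\ne1$, and let $N$, $m$ and $B$ be as in
Proposition~\ref{prop:loss}. Then $m\ge1$ and
$f(M(G))\le f(B)+f(M(G/N))$, so we need only show that $f(B)\le\kappa m$. If
the exponent of $B$ divides $p^e$ then, since $\sum_tk_t(B)\le m^2$, we have
\[
f(B)\le\frac{m^2-e}{j}+\frac{e(j+1)}{2}\qquad\text{for every integer }j\ge1 .
\]
For $p\ge5$ we take $e=1$ and $j=m+1$, and the right hand side is $3m/2$. For
$p\le3$ we take $e=4$, and the right hand side is
\[
\begin{array}{ll}
3m & \text{for $m$ even and $j=(m+2)/2$},\\[2pt]
3m+1-6/(m+1) & \text{for $m\le5$ odd and $j=(m+1)/2$},\\[2pt]
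3m-1+10/(m+3) & \text{for $m\ge7$ odd and $j=(m+3)/2$}.
\end{array}
\]
Each of these is at most $3m$, and Theorem~\ref{thm:main} is proved.

\section{The case of higher degree}\label{sec:even}

In this section we fix $n\ge2$, and we abbreviate $H_j(G,\Z)$ to $H_j(G)$. For
a group $T$ acting on an abelian group $M$, we write $M_T=M/[M,T]$. As in
\cite[\S2]{Holt}, we shall use multiplication in finite fields and examine
products of eigenvalues. The relevant arithmetic fact is that, for a prime $p$
and an integer $h\ge2$,
\begin{equation}\label{eq:digits}
\begin{array}{c}
\text{no non-empty sum of fewer than $h$ powers of $p$}\\
\text{is divisible by $(p^h-1)/(p-1)$.}
\end{array}
\end{equation}
Indeed, working modulo $p^h-1$, we can reduce the exponents modulo $h$ and
combine $p$ equal terms into one, until the sum becomes $\sum_{i<h}c_ip^i$ with
$0\le c_i<p$ and $0<\sum c_i<h$. This is a multiple of $1+p+\cdots+p^{h-1}$
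only if the $c_i$ are all equal, which they are not.

If an abelian $p'$-group $T$ acts on a finite abelian $p$-group $N$, then its
\emph{weights} on $N$ are the linear characters of $T$ that occur in
$N\otimes\overline{\F}_p$. Repeated factors are allowed in products of weights.

\begin{proposition}\label{prop:weights}
In this situation, suppose that no product of $j$ weights is trivial for
$0<j<n$. Then $H_j(N)_T=0$ for $0<j<n$, and the natural map
$(\Lambda^nN)_T\to H_n(N)_T$ is an isomorphism.
\end{proposition}

\noindent\emph{Proof.}
On finite abelian $p$-groups with $T$-action, the functor $M\mapsto M_T$ is
exact and agrees with taking fixed points. Let $I$ be the image of
$H^2(N,\Z)\cong\Hom(N,\Q/\Z)$ in $H^2(N,\F_p)$. By the K\"unneth formula and
the cohomology of cyclic groups, the algebra $H^*(N,\F_p)$ is generated by $I$
and $H^1=H^1(N,\F_p)$, and the squares of elements of $H^1$ lie in $I$. The
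characters of $T$ on $H^1$ and on $I$ are inverses of weights.

Let $0<j\le n$. The ideal generated by $I$ is spanned in degree $j$ by
non-empty products of fewer than $j$ elements of $H^1\cup I$, so it has no
non-zero fixed points in that degree. The quotient of $H^j(N,\F_p)$ by this
ideal is an image of $\Lambda^jH^1$. By duality,
\[
\dim H_j(N,\F_p)_T\le\dim(\Lambda^jN\otimes\F_p)_T .
\]
The natural maps $\Lambda^jN\otimes\F_p\to H_j(N,\F_p)$ and
$\Lambda^jN\to H_j(N)$ are injective for every abelian group $N$
\cite[V, Theorem 6.4]{Brown}. So the first becomes an isomorphism on applying
$M\mapsto M_T$. It factors through the inclusion
$H_j(N)\otimes\F_p\to H_j(N,\F_p)$. Hence the injection
$(\Lambda^jN)_T\to H_j(N)_T$ of finite $p$-groups is surjective modulo $p$, and
is therefore an isomorphism. Finally, the hypothesis gives
$(\Lambda^jN)_T=0$ for $0<j<n$.
\hfill$\square$

\medskip
We may assume that $A=C_{b_1}\times\cdots\times C_{b_k}$, where $k\ge1$ and
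$b_s>1$ is a power of a prime $p_s$. Let $N_s=(\Z/b_s\Z)^n$ and
$m_s=(p_s^n-1)/(p_s-1)$. Identify $N_s/p_sN_s$ with the field of order $p_s^n$,
and let $\theta_s$ be an element of multiplicative order $m_s$ in this field.
The map $\GL(n,\Z/b_s\Z)\to\GL(n,p_s)$ is surjective with kernel a $p_s$-group,
so multiplication by $\theta_s$ lifts to an automorphism $\tau_s$ of $N_s$ of
order $m_s$. Its eigenvalues modulo $p_s$ are the $\theta_s^{\,p_s^i}$ for
$0\le i<n$. By \eqref{eq:digits}, no product of $j$ of them is $1$ for
$0<j<n$. Also $\det\tau_s$ is congruent to $\theta_s^{m_s}=1$ modulo $p_s$ and
has order coprime to $p_s$. So $\tau_s$ acts trivially on
$\Lambda^nN_s\cong C_{b_s}$.

Let $m=m_1\cdots m_k$, choose a prime $h>\max(n^2,m|A|)$, and let $C$ be cyclic
of order
\[
\ell=\prod_{q\mid m}\frac{q^h-1}{q-1},
\]
where $q$ runs over the prime divisors of $m$. A prime dividing $\ell$ is
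either equal to $h$ or congruent to $1$ modulo $h$, so $\ell$ is coprime to
$m|A|$.

Let $X$ be the group of functions $C\to\Z/m\Z$, on which $C$ acts by
translation. For each prime $q$ dividing $m$, choose a faithful character
$\chi_q:C\to\overline{\F}_q^{\times}$, and put
\[
\Omega_q=\{\chi_q^{\,iq^j}:1\le i\le n,\ j\ge0\}.
\]
This set is stable under the Frobenius map, so it determines an idempotent of
$\F_qC$. Lifting that idempotent gives a $C$-invariant direct summand $U_q$ of
$X_q$ such that $U_q\otimes\overline{\F}_q$ is the span of $\Omega_q$ in the
space of functions $C\to\overline{\F}_q$. The submodule $U=\bigoplus_qU_q$ of
$X$ has two properties.
\begin{enumerate}
\item[(a)] The values of an element of $U$ can be prescribed arbitrarily at any
$n$ or fewer elements of $C$. It is enough to check this after tensoring with
each $\overline{\F}_q$, and there it follows from the Vandermonde determinant
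for $\chi_q,\ldots,\chi_q^n$.
\item[(b)] No product of $j$ weights of $C$ on $U_q$ is trivial for $0<j\le n$.
Such a product is $\chi_q^\sigma$, where $\sigma$ is a non-empty sum of at most
$n^2<h$ powers of $q$, and so $\ell\nmid\sigma$ by \eqref{eq:digits}.
\end{enumerate}

Let $H=\prod_s(N_s\rtimes\Z/m\Z)$, where the generator of the $s$th copy of
$\Z/m\Z$ acts as $\tau_s$. The regular wreath product $H\wr C$ has the form
$N\rtimes(X^k\rtimes C)$, where $N$ is the direct product of copies $N_{s,c}$
of $N_s$ for $1\le s\le k$ and $c\in C$. Here $(u_1,\ldots,u_k)\in X^k$ acts on
$N_{s,c}$ as $\tau_s^{u_s(c)}$. We define
\[
T=U^k,\qquad Q=T\rtimes C,\qquad G=N\rtimes Q\le H\wr C .
\]
Then $G$ has derived length at most $3$. By (b), we can apply
Proposition~\ref{prop:weights}, with $n+1$ in place of $n$, to the action of
$C$ on each Sylow subgroup of $T$. This gives $H_j(T)_C=0$ for $0<j\le n$ and,
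as $|T|$ and $|C|$ are coprime, $H_n(Q)\cong H_n(C)$.

Let $p$ be a prime dividing $|A|$, let $P$ be the Sylow $p$-subgroup of $N$,
and let $D$ be the Hall $p'$-subgroup of $T$. Then $D\unlhd Q$, and $D$ induces
the same group of automorphisms of $P$ as $T$ does. By (a), on any $n$ or fewer
of the factors $N_{s,c}$ of $P$, it induces the full direct product of the
corresponding groups $\langle\tau_s\rangle$. So a non-empty product of at most
$n$ weights of $D$ on $P$ is trivial only if the part coming from each
$N_{s,c}$ is trivial. This requires that there are exactly $n$ weights, all
coming from the same $N_{s,c}$. Proposition~\ref{prop:weights} now gives
\[
H_j(P)_D=0\quad(0<j<n),\qquad
H_n(P)_D\cong(\Lambda^nP)_D\cong
\bigoplus_{s:\,p_s=p}\ \bigoplus_{c\in C}\Lambda^nN_{s,c}.
\]

Since $D$ is a normal $p'$-subgroup of $Q$, the first statement implies that
$H_i(Q,H_j(P))=0$ for all $i$ and $0<j<n$. In the second, $T$ acts trivially,
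and $C$ permutes regularly the summands with a given value of $s$. Summing
over $p$, we obtain
\[
H_i(Q,H_j(N))=0\quad(i\ge0,\ 0<j<n),\qquad H_0(Q,H_n(N))\cong A .
\]
The extension $G=N\rtimes Q$ splits, so $H_n(Q)$ is a direct factor of $H_n(G)$
and all differentials leaving the bottom row of the Lyndon--Hochschild--Serre
spectral sequence are zero. Therefore
\[
H_n(G)\cong A\times H_n(Q)\cong A\times H_n(C).
\]
For even $n$ we have $H_n(C)=0$, and Theorem~\ref{thm:even} follows.

\end{document}
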